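\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\O{\mathcal O}
\def\eps{\varepsilon}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Real quadratic fields with universal forms of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kala, Yatsyna and \.Zmija gave the bound $X^{7/8+o(1)}$ for the number of squarefree $D\leq X$ such that $\Q(\sqrt D)$ has a universal quadratic lattice of a given rank $r$. We show that this number is $X^{1/2+o(1)}$ for every $r\geq 8$. We also prove a converse to the theorem that a field with few indecomposable integers has a universal form of small rank: if the rank is bounded, then there are only $D^{o(1)}$ indecomposables up to totally positive units, and so the class number is $D^{1/2-o(1)}$. Finally, we construct infinitely many fields that have a universal form in $20$ variables but $\gg\log D$ classes of indecomposables.
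\end{abstract}

\maketitle

\section{Introduction}

Let $K=\Q(\sqrt D)$, where $D>1$ is squarefree. We write $\Delta$ for the discriminant of $K$ and $\O_K^+$ for the set of totally positive elements of its ring of integers $\O_K$. An element of $\O_K^+$ is \emph{indecomposable} if it is not a sum of two elements of $\O_K^+$. Dress and Scharlau \cite{DS} described these elements by continued fractions, and their norms were studied closely by Tinkov\'a and Voutier \cite{TV}. Much of the interest in them comes from \emph{universal} quadratic lattices, that is, totally positive definite $\O_K$-lattices that represent every element of $\O_K^+$.

Let $R(K)$ be the least rank of a universal lattice, and let $M_D$ be the number of indecomposables up to multiplication by totally positive units. Extending a construction of Kim \cite{Kim}, Blomer and Kala proved the following.

\begin{theorem}[\cite{BK2} Theorems 1 and 2]
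\label{thm:bk}
There is a diagonal universal form over $K$ in $8M_D$ variables, and $M_D\ll\sqrt\Delta(\log\Delta)^2$.
\end{theorem}

For instance, $R(K)\leq8$ when $D=n^2-1$ (see also \cite{Ko}), whereas only finitely many $K$ have $R(K)\leq7$ \cite{KKP}. The rank is unbounded as $K$ varies \cite{BK1,Ka}, and Yatsyna \cite{Ya} has recently shown the same in every higher degree.

Two questions remain. The first is how many fields have a universal lattice of a given rank. Let $\mathcal D_{r,m}(X)$ be the number of squarefree $D\leq X$ for which some lattice of rank at most $r$ represents all of $m\O_K^+$. The best bound in the literature is
\begin{equation}
\label{eq:kyz}
\mathcal D_{r,m}(X)\ll_{r,m}X^{7/8}(\log X)^{3/2},
\end{equation}
given by Kala, Yatsyna and \.Zmija \cite[Theorem 1.2]{KYZ}.\footnote{In the arXiv version of \cite{KYZ}, Step II of the proof of Theorem 2.1 bounds the number of intervals in an iterated union by a sum of the ranges of the indices, where a product seems to be needed. We have not been able to justify this step. It does not affect the statement that these fields have density zero, and Theorem~\ref{thm:count} gives an independent proof of \eqref{eq:kyz}. Our results do not imply the bound $R(K)\geq D^{1/24-o(1)}$ for almost all $D$, which is derived there from the same step.} We determine the correct exponent.

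\begin{theorem}
\label{thm:count}
For all positive integers $r$ and $m$ and all large $X$,
\[
\mathcal D_{r,m}(X)\ll_{r,m}X^{1/2}(\log X)^{C(r)},\qquad\text{where } C(r)=(3r)^{4r}.
\]
Moreover, $\mathcal D_{r,m}(X)\gg X^{1/2}$ if $r\geq8$, and $\mathcal D_{r,m}(X)\gg X^{1/2}\log X$ if $r\geq16$.
\end{theorem}

The second question is whether Theorem~\ref{thm:bk} has a converse: must a field with many indecomposables have large $R(K)$? The number $M_D$ is a sum of odd-indexed partial quotients of $\sqrt D$ or $(1+\sqrt D)/2$, and Kala and Tinkov\'a \cite{KT} showed that $R(K)$ is large if a single term of this sum is large. For diagonal forms, Blomer and Kala \cite{BK2} obtained the lower bound $M_D/(2\ell)$, where $\ell$ is the length of the period, and they asked whether the factor $\ell$ can be removed. Neither bound says anything about a long sum of small terms. Our second result needs no assumption on the partial quotients and applies to all lattices.

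\begin{theorem}
\label{thm:converse}
Suppose that a lattice of rank $r$ over $K$ represents $m\alpha$ for every indecomposable $\alpha$. Then
\[
\log M_D\ll_m r^{3/2}(\log\Delta)^{1/2}(\log\log\Delta)^{3/2}.
\]
\end{theorem}

As a consequence, a small rank forces the class number $h_K$ to be almost as large as possible.

\begin{cor}
\label{cor:class}
Let $\eta>0$. Every real quadratic field with $h_K\leq\Delta^{1/2-\eta}$ satisfies
\[
R(K)\gg_\eta\frac{(\log\Delta)^{1/3}}{\log\log\Delta}.
\]
In particular, only finitely many of these fields have a universal lattice of a given rank.
\end{cor}

One might hope to bound $M_D$ in terms of the rank alone. This is impossible.

\begin{theorem}
\label{thm:family}
There are infinitely many real quadratic fields which have a classical universal form in $20$ variables, while $M_D\gg\log\Delta$ and every diagonal universal form has at least $M_D$ variables.
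\end{theorem}

We expect that these examples are close to the worst ones, but we have not been able to prove it.

\begin{conj}
For each $r$ there is a constant $c(r)$ such that $R(K)\leq r$ implies $M_D\ll_r(\log\Delta)^{c(r)}$.
\end{conj}

Section~\ref{sec:pre} fixes the notation. In Section~\ref{sec:gij} we show that the inner product of two vectors representing indecomposables has few possible values. We use this in two ways. In Section~\ref{sec:words} we show that, along any stretch of the continued fraction, at most $2r$ of these vectors determine the partial quotients. Hence few continued fractions can occur, which leads to Theorem~\ref{thm:count}. In Section~\ref{sec:det} we show that Gram determinants of the vectors give a large set of ideals with few quotients. This is incompatible with a sumset inequality from \cite{BDFKK} unless $M_D$ is small. Section~\ref{sec:family} contains the infinite families, and the proofs of the upper bounds are completed in Section~\ref{sec:proofs}.

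\section{Preliminaries}
\label{sec:pre}

We view $K$ as a subfield of $\mathbb R$, and write $\alpha'$ for the conjugate of $\alpha$ and $N(\alpha)=\alpha\alpha'$. Let $\eps>1$ generate the group of totally positive units, and put $M=M_D$.

A \emph{lattice} of rank $r$ is a finitely generated $\O_K$-module $L$ which spans an $r$-dimensional quadratic space $(KL,Q)$ over $K$, where $Q$ is positive definite in both real embeddings and $Q(L)\subset\O_K$. It is \emph{classical} if $Q(v+w)-Q(v)-Q(w)\in2\O_K$ for all $v,w\in L$. We do not assume that lattices are classical or free.

The following facts are part of the description of indecomposables as semi-convergents; see \cite[Theorem 2]{DS}, \cite[Section 2]{BK2} and \cite{HK}.

\begin{lemma}
\label{lem:chain}
The indecomposables form a sequence $\cdots<\beta_{-1}<\beta_0=1<\beta_1<\cdots$ with $\beta_j'=\beta_{-j}$ and $\beta_{j+M}=\eps\beta_j$. It has the following properties.

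{\rm(a)} Each pair $\beta_j,\beta_{j+1}$ is a $\Z$-basis of $\O_K$, and $\beta_{j+1}\beta_j'-\beta_j\beta_{j+1}'=\sqrt\Delta$.

{\rm(b)} There are integers $b_j\geq2$ such that $\beta_{j-1}+\beta_{j+1}=b_j\beta_j$.

{\rm(c)} Every element of $\O_K^+$ equals $x\beta_j+y\beta_{j+1}$ for some $j$ and some integers $x,y\geq0$.
\end{lemma}

We put $N_j=N(\beta_j)$. Given any integers $b_1,b_2,\ldots\geq2$, define
\begin{equation}
\label{eq:pq}
\begin{gathered}
(p_0,q_0)=(-1,0),\qquad(p_1,q_1)=(0,1),\\
(p_{j+1},q_{j+1})=b_j(p_j,q_j)-(p_{j-1},q_{j-1}).
\end{gathered}
\end{equation}
By induction, the $q_j$'s are strictly increasing, and
\begin{equation}
\label{eq:pq2}
p_{j+1}q_j-p_jq_{j+1}=1,\qquad q_{j+1}\geq(b_1-1)\cdots(b_j-1).
\end{equation}
For the $b_j$'s of Lemma~\ref{lem:chain} we have $\beta_j=q_j\beta_1-p_j$, and so $\beta_j-\beta_j'=q_j\sqrt\Delta$, for $j\geq0$.

We need one result from additive combinatorics.

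\begin{lemma}
\label{lem:sumset}
If $n\geq10$, $d\geq1$ and $A\subset\{0,\ldots,n-1\}^d$, then
\[
|A-A|\geq|A|^{1+1/(5\log n)}.
\]
\end{lemma}

\begin{proof}
Bourgain, Dilworth, Ford, Konyagin and Kutzarova \cite[Theorem 5]{BDFKK} proved that $|A+B|\geq(|A||B|)^\tau$ for all $A,B\subset\{0,\ldots,n-1\}^d$, where $\tau$ is the solution of
\[
n^{-2\tau}+(1-1/n)^\tau=1.
\]
The left side is decreasing in $\tau$. At $\tau_0=1/2+1/(10\log n)<0.55$ it is at least $e^{-1/5}/n+1-\tau_0/(n-1)>1$, so $\tau>\tau_0$. Now take $B=(n-1,\ldots,n-1)-A$.
\end{proof}

\section{Approximations of the $\beta_j$'s and the $g_{ij}$'s}
\label{sec:gij}

In this section and the next two, $L$ is a lattice of rank at most $r$ containing vectors $v_j$ with $Q(v_j)=m\beta_j$ for all $j\in\Z$. We put
\[
g_{ij}=Q(v_i+v_j)-Q(v_i)-Q(v_j)\in\O_K\qquad\text{and}\qquad U=(2r+1)^{4m}.
\]

The first step of the next proof says that the odd-indexed partial quotients are bounded in terms of $r$ and $m$. This idea comes from \cite{KT} and \cite{KYZ}. To count short vectors we use the polynomial method of \cite{DGS}.

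\begin{lemma}
\label{lem:growth}
For all $j$ we have
\[
N_j<\beta_{j+1}\beta_j'\leq U\sqrt\Delta\qquad\text{and}\qquad e^{1/U}<\frac{\beta_{j+1}}{\beta_j}\leq U\sqrt\Delta.
\]
In particular, an interval of length $y$ contains at most $Uy+1$ of the numbers $\log\beta_j$.
\end{lemma}

\begin{proof}
We first show that if $\beta_i,\ldots,\beta_{i+k}$ is an arithmetic progression, then $k+1\leq U$. Let $f:\O_K\to\Z$ be the additive map with $f(\beta_i)=f(\beta_{i+1})=1$. It equals $1$ on the whole progression. By Lemma~\ref{lem:chain}(b), the values $f(\beta_j)$ do not decrease as $j$ moves away from $\{i,i+1\}$. Hence $f$ is positive on $\O_K^+$.

For distinct $a,b\in[i,i+k]$, applying $f$ to $Q(v_a\pm v_b)$ gives $-2m\leq f(g_{ab})<2m$, while $f(g_{aa})=2m$. So the matrix with entries
\[
\prod_{c=-2m}^{2m-1}\left(f(g_{ab})-c\right)
\]
is a non-zero multiple of the identity. It is also the entrywise product of $4m$ matrices of rank at most $2r+1$, since $L$ has rank at most $2r$ over $\Z$. Thus $k+1\leq U$.

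Given $j$, we may therefore take the largest $i\leq j$ with $b_i\geq3$. Then $\beta_i,\ldots,\beta_{j+1}$ is an arithmetic progression with difference $\delta=(b_i-1)\beta_i-\beta_{i-1}>\beta_i$. It has at most $U$ terms, so $\beta_{j+1}<U\delta$ and $\beta_j<(1-1/U)\beta_{j+1}$. This gives the lower bound for $\beta_{j+1}/\beta_j$. It also gives
\[
\sqrt\Delta=\beta_{j+1}\beta_j'-\beta_j\beta_{j+1}'\geq\beta_{j+1}\beta_j'/U.
\]
Lastly, $\beta_{j+1}/\beta_j=\beta_{j+1}\beta_j'/N_j\leq U\sqrt\Delta$.
\end{proof}

Define the \emph{midpoint} $l=l(i,j)$ by
\[
\beta_l\leq\sqrt{\beta_i\beta_j}<\beta_{l+1}.
\]
Thus $l(i,i)=i$, and $i\leq l(i,j)<j$ if $i<j$.

\begin{lemma}
\label{lem:gram}
Let $l=l(i,j)$ and write $g_{ij}=x\beta_l+y\beta_{l+1}$ with $x,y\in\Z$. Then
\[
|y|\leq4mU\qquad\text{and}\qquad|x|\leq2mU\left(1+\frac{\sqrt{N_iN_j}}{N_l}\right).
\]
Moreover, if $i<j$, $u\geq1$ and $b_k\leq u$ for all $i<k<j$, then $|x|\leq4mUu$.
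\end{lemma}

\begin{proof}
Put $g=g_{ij}$, $G_1=\sqrt{\beta_i\beta_j}$ and $G_2=\sqrt{\beta_i'\beta_j'}$, so that $G_1G_2=\sqrt{N_iN_j}\leq U\sqrt\Delta$. The Cauchy--Schwarz inequality gives $|g|\leq2mG_1$ and $|g'|\leq2mG_2$. By Lemmas~\ref{lem:chain}(a) and~\ref{lem:growth},
\begin{align*}
|y|\sqrt\Delta&=|g\beta_l'-g'\beta_l|\leq2m\left(\beta_{l+1}\beta_l'+G_1G_2\right)\leq4mU\sqrt\Delta,\\
|x|\sqrt\Delta&=|g'\beta_{l+1}-g\beta_{l+1}'|\leq2mG_2\beta_{l+1}+2mU\sqrt\Delta.
\end{align*}
The first bound for $x$ follows from
\[
G_2\beta_{l+1}\leq G_1G_2\frac{\beta_{l+1}}{\beta_l}=\frac{\sqrt{N_iN_j}}{N_l}\,\beta_{l+1}\beta_l'.
\]
For the second, if $l>i$, then $\beta_{l+1}/\beta_l<b_l\leq u$, and the same inequality gives $G_2\beta_{l+1}\leq uU\sqrt\Delta$. If $l=i$, then $G_2\beta_{l+1}\leq\beta_i'\beta_{i+1}\leq U\sqrt\Delta$.
\end{proof}

\section{Words formed by the $b_j$'s}
\label{sec:words}

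In this section $r$ and $m$ are fixed, and implied constants may depend on them, but the field and the lattice vary. Let $n\geq2$ be an integer.

A \emph{segment} consists of a field $K$, a lattice $L$ and vectors $v_j$ as in Section~\ref{sec:gij}, together with an interval $I\subset\Z$ with $2\leq|I|\leq n$. Its \emph{word} is the sequence of the $b_j$'s as $j$ runs over $I$ without its two endpoints. The word may be empty, and we require its letters to be at most $e^n$. Let $V_I$ be the span over $\Q$ of the $v_j$'s with $j\in I$. Then $2\leq\dim_\Q V_I\leq2r$.

The \emph{level} of the segment is the least integer $u\geq2$ for which there is an interval $I_0\subset I$, with $|I_0|\geq2$ and $V_{I_0}=V_I$, whose word has no letter larger than $u$. The word of $I$ itself may have much larger letters. Put $E=2r^2+r+2$.

\begin{lemma}
\label{lem:code}
The segments of level $u$ have $O\left((un)^E\right)$ distinct words.
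\end{lemma}

\begin{proof}
Take such a segment and an interval $I_0$ as in the definition. Shift the indices so that $I_0$ starts at $0$. Let $j_1<\cdots<j_d$ be those $j\in I_0$ for which $v_j$ is not in the $\Q$-span of $v_0,\ldots,v_{j-1}$. Then $j_1=0$, $j_2=1$ and $d\leq2r$. We record
\begin{itemize}
\item the endpoints of $I$, the number $d$ and the indices $j_1,\ldots,j_d$;
\item the letter $b_{j_a-1}$, for each $a\geq3$;
\item the integers $l$, $x$, $y$ which Lemma~\ref{lem:gram} attaches to $g_{j_aj_c}$, for each $a<c$.
\end{itemize}
Each recorded letter is at most $u$. By the last part of Lemma~\ref{lem:gram}, each of the at most $r(2r-1)$ triples has $O(un)$ possible values. So there are $O\left((un)^E\right)$ records. We claim that the record determines the word.

Identify $K$, as a $\Q$-vector space, with $\Q^2$ by means of the basis $\beta_0,\beta_1$. Let $a\geq2$, and suppose that we have found the coordinates of $\beta_0,\ldots,\beta_{j_a}$ from the record. This is trivially so for $a=2$. Let $V_a$ be the $\Q$-span of $v_{j_1},\ldots,v_{j_a}$. For rational $z_1,\ldots,z_a$ we have
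\[
Q\Bigl(\sum_cz_cv_{j_c}\Bigr)=m\sum_cz_c^2\beta_{j_c}+\sum_{c<k}z_cz_kg_{j_cj_k},
\]
and the coordinates of each $g_{j_cj_k}$ are known from its triple. Hence we know the set
\[
S_a=\left\{Q(v)/m;\ v\in V_a,\ v\neq0\right\}\subset\Q^2.
\]
All of its elements are totally positive.

If $v_{j+1}\in V_a$, then
\begin{equation}
\label{eq:forward}
b_j=\min\left\{b\in\Z;\ b\beta_j-\beta_{j-1}\in S_a\right\}.
\end{equation}
Indeed, $b=b_j$ gives $\beta_{j+1}\in S_a$. A smaller $b$ gives $\beta_{j+1}-(b_j-b)\beta_j$, whose conjugate is negative. Using \eqref{eq:forward} repeatedly, we find $b_j$ and $\beta_{j+1}$ for $j_a\leq j<j_{a+1}-1$. The recorded letter then gives $\beta_{j_{a+1}}$, and we can pass from $a$ to $a+1$.

When $a=d$ we have $V_d=V_I$, so \eqref{eq:forward} gives all the letters up to the right end of $I$. In the same way, $b_j=\min\{b\in\Z;\ b\beta_j-\beta_{j+1}\in S_d\}$ whenever $v_{j-1}\in V_d$. This gives $b_0,b_{-1},\ldots$ down to the left end of $I$.
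\end{proof}

The \emph{weight} of a word $w=(c_1,\ldots,c_k)$ is $\wt(w)=\prod_i(c_i-1)^{-1}$.

\begin{prop}
\label{prop:weight}
The sum of $\wt(w)$ over the distinct words $w$ of all segments is $O\left(n^{C(r)}\right)$.
\end{prop}

\begin{proof}
Let $Z_d$ be the corresponding sum for segments with $\dim_\Q V_I\leq d$, so $Z_1=0$. Consider a segment with $\dim_\Q V_I\leq d$, word $w$ and level $u$. There are two cases.

a) Either $u=2$, or at least $E+2$ letters of $w$ are $\geq u$. Then $\wt(w)\leq(u-1)^{-E-2}$. By Lemma~\ref{lem:code}, the total weight of such words is
\[
\ll\sum_{u\geq2}\frac{(un)^E}{(u-1)^{E+2}}\ll n^E.
\]

b) We have $u\geq3$, and exactly $k\leq E+1$ letters of $w$ are $\geq u$. Cut $I$ at the indices of these letters into $k+1$ intervals, with neighbouring intervals sharing an endpoint. This writes
\[
w=w_0\,c_1\,w_1\cdots c_k\,w_k,
\]
where the $w_i$'s are the words of the pieces and have no letter larger than $u-1$. By the minimality of $u$, each piece spans a proper subspace of $V_I$. Since $\sum_{2\leq c\leq e^n}(c-1)^{-1}\leq2n$, the total weight of such words is at most $\sum_{k\leq E+1}(2n)^kZ_{d-1}^{k+1}$.

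Hence $1+Z_d\ll\left(n(1+Z_{d-1})\right)^{E+2}$. By induction, $n(1+Z_d)\ll n^{(E+3)^{d-1}}$. Taking $d=2r$ and using $E+3\leq9r^2$ completes the proof.
\end{proof}

\section{Gram determinants}
\label{sec:det}

We return to a single field. In this section the implied constants depend only on $m$. Put
\[
\lambda=\log\Delta,\qquad\Theta=r^{3/2}(\lambda\log\lambda)^{1/2},\qquad\Lambda=r\log\left(4m^2U\sqrt\Delta\right).
\]
We write $F\lesssim G$, or $G\gtrsim F$, if $F\leq e^{O(\Theta)}G$.

\begin{prop}
\label{prop:ideals}
Suppose that $\Delta$ is large and $r\leq\lambda^{1/3}$. Then there is a set $\Omega$ of non-zero ideals of $\O_K$, each of norm at most $e^\Lambda$, such that
\[
|\Omega|\gtrsim M\qquad\text{and}\qquad\left|\Omega\Omega^{-1}\right|\lesssim M,
\]
where $\Omega\Omega^{-1}=\{\mathfrak a\mathfrak b^{-1};\ \mathfrak a,\mathfrak b\in\Omega\}$.
\end{prop}

\begin{proof}
Put
\[
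Y=\exp\sqrt{\frac{\lambda\log\lambda}{r}},\qquad P=2U\log\left(U\sqrt\Delta\right)+1,\qquad H=100r^3P.
\]
Each of $U$, $\Lambda$, $P$ and $H$ is $\lambda^{O(1)}$. Also $\lambda^{r^2}\leq Y^{r^2}=e^\Theta$.

We only use indices $0\leq j<M$. Let $T=\log\eps$ and $t_j=\lfloor\log\beta_j\rfloor\in[0,T]$. Since $\eps\geq(3+\sqrt5)/2$, Lemma~\ref{lem:growth} gives
\begin{equation}
\label{eq:T}
1/2<T\leq M\log\left(U\sqrt\Delta\right).
\end{equation}

\emph{Step 1: a set of indices whose midpoints seldom have much smaller norm.}
For $k\geq0$, let
\[
A_k=\left\{0\leq j<M;\ N_j\leq U\sqrt\Delta\,Y^{-k}\right\}.
\]
Then $|A_0|=M$, and $A_k$ is empty once $Y^k>U\sqrt\Delta$. Take the least $k$ with $|A_{k+1}|\leq|A_k|/H$, and put $A=A_k$. We have $|A|\geq MH^{-k}$ and $k\ll\lambda/\log Y$. Therefore
\begin{equation}
\label{eq:dense}
(M/|A|)^r\leq H^{kr}\lesssim1.
\end{equation}

Call $(i,j)\in A^2$ \emph{bad} if $l(i,j)\in A_{k+1}$. For given $i$ and $l$, the condition $l(i,j)=l$ confines $\log\beta_j$ to an interval of length $2\log(\beta_{l+1}/\beta_l)$. By Lemma~\ref{lem:growth}, it holds for at most $P$ indices $j$. So for each $i\in A$, the number of $j\in A$ with $(i,j)$ bad is at most
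\begin{equation}
\label{eq:bad}
P|A_{k+1}|\leq\frac{|A|}{100r^3}.
\end{equation}
If $(i,j)\in A^2$ is not bad and $l=l(i,j)$, then $\sqrt{N_iN_j}<YN_l$. In this case Lemma~\ref{lem:gram} gives
\begin{equation}
\label{eq:good}
g_{ij}=x\beta_l+y\beta_{l+1}\qquad\text{with}\qquad|x|,|y|\leq4mUY.
\end{equation}

\emph{Step 2: random bases.}
For a $K$-subspace $W$ of $KL$, let $\nu(W)$ be the number of $j\in A$ with $v_j\in W$. Choose $W\neq0$ with $\nu(W)/\dim_KW$ maximal, and put $s=\dim_KW$. The maximal ratio is at least $|A|/r$. Hence $\nu(W)-\nu(W_0)\geq|A|/r$ for every proper subspace $W_0$ of $W$.

Choose $i_1,\ldots,i_s\in A$ one after another. At each stage, choose uniformly among the indices whose vector lies in $W$ but not in the $K$-span of the vectors already chosen. The resulting tuple $I=(i_1,\ldots,i_s)$ indexes a basis of $W$, and from now on all tuples are of this kind. There are at least $|A|/r$ options at every stage. So each $i_a$ takes any given value with probability at most $r/|A|$, and each tuple has probability at most $(r/|A|)^s$.

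Let $J=(j_1,\ldots,j_s)$ be an independent copy of $I$. Call $(I,J)$ \emph{good} if none of the pairs $(i_a,j_b)$ is bad. By \eqref{eq:bad}, this fails with probability at most $1/100$.

\emph{Step 3: fixing the shapes.}
The \emph{shape} of $I$ is $(t_{i_2}-t_{i_1},\ldots,t_{i_s}-t_{i_1})$. There are at most $(2T+1)^{s-1}$ shapes. Call a shape \emph{popular} if its probability is at least $(2T+1)^{1-s}/10$. The shapes of $I$ and $J$ are both popular with probability at least $81/100$. So there are popular shapes $\sigma_1$ and $\sigma_2$ such that, conditionally on $I$ and $J$ having these shapes, $(I,J)$ fails to be good with probability at most $1/81$.

We work under this condition, under which $I$ and $J$ remain independent. By \eqref{eq:T} and \eqref{eq:dense}, each value of $I$, and each value of $J$, now has probability at most
\begin{equation}
\label{eq:mass}
10(2T+1)^{s-1}(r/|A|)^s\lesssim1/M.
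\end{equation}

Let $\mathcal I$ be the set of tuples $I$ of shape $\sigma_1$ for which $(I,J)$ is good with probability at least $3/4$. By Markov's inequality, $\mathcal I$ has probability more than $1/2$. So \eqref{eq:mass} gives $|\mathcal I|\gtrsim M$. Likewise, for any $I,\tilde I\in\mathcal I$, both $(I,J)$ and $(\tilde I,J)$ are good with probability at least $1/2$, and hence for $\gtrsim M$ tuples $J$ of shape $\sigma_2$.

\emph{Step 4: the ideals.}
Put $d(I,J)=\det(g_{i_aj_b})_{a,b}\in\O_K$ and $\mathfrak d(I)=d(I,I)\O_K$. Fix a basis of $W$, and let $\omega(I)\in K^\times$ be the determinant of $v_{i_1},\ldots,v_{i_s}$ in this basis. Then $d(I,J)=\kappa\,\omega(I)\omega(J)$, where $\kappa\neq0$ does not depend on $I$ or $J$. Therefore
\begin{equation}
\label{eq:mult}
\mathfrak d(I)\mathfrak d(J)=d(I,J)^2\O_K.
\end{equation}

Let $\mu(I)=\prod_a2m\beta_{i_a}$, which has norm at most $e^\Lambda$. Hadamard's inequality gives $0<d(I,I)\leq\mu(I)$ and $0<d(I,I)'\leq\mu(I)'$. So $\mathfrak d(I)$ has norm at most $e^\Lambda$. Since this norm is at least $1$, we also have
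\[
e^{-\Lambda}\mu(I)\leq1/\mu(I)'\leq d(I,I)\leq\mu(I).
\]

We claim that each ideal equals $\mathfrak d(I)$ for $\lesssim1$ tuples $I$ of a given shape. Suppose that $I$ and $J$ have the same shape and that $\mathfrak d(I)=\mathfrak d(J)$. Then $d(I,I)=\eps^zd(J,J)$ for some $z\in\Z$. Taking logarithms gives
\[
\left|s(t_{i_1}-t_{j_1})-zT\right|\leq\Lambda+s.
\]
As $|t_{i_1}-t_{j_1}|\leq T$ and $T>1/2$, it follows that $|z|\leq3s+2\Lambda$. So for given $I$ there are $\lambda^{O(1)}$ possible values of $t_{j_1}$. Each of them determines every $t_{j_b}$, and so allows at most $(U+1)^s$ tuples $J$. This proves the claim.

We take $\Omega=\{\mathfrak d(I);\ I\in\mathcal I\}$. The claim shows that $|\Omega|\gtrsim M$.

\emph{Step 5: the quotients.}
Let $\mathcal S$ be the set of values $d(I,J)$, where $(I,J)$ is good, $I$ has shape $\sigma_1$ and $J$ has shape $\sigma_2$. The sum $t_{i_1}+t_{j_1}$ takes at most $2T+1$ values. It determines every $t_{i_a}+t_{j_b}$, and so confines each $\log\sqrt{\beta_{i_a}\beta_{j_b}}$ to an interval of length $1$. This leaves at most $U+2$ possibilities for each midpoint $l(i_a,j_b)$. By \eqref{eq:good} and \eqref{eq:T},
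\[
|\mathcal S|\leq(2T+1)\left((U+2)(8mUY+1)^2\right)^{s^2}\lesssim M.
\]

We finish with a count familiar from the Balog--Szemer\'edi--Gowers lemma. Write an element of $\Omega\Omega^{-1}$ as $\mathfrak d(I)\mathfrak d(\tilde I)^{-1}$ with $I,\tilde I\in\mathcal I$. By Step 3, there are $\gtrsim M$ tuples $J$ of shape $\sigma_2$ with
\[
\bigl(d(I,J),d(\tilde I,J)\bigr)\in\mathcal S^2.
\]
For fixed $I$, such a pair determines $\mathfrak d(J)$ by \eqref{eq:mult}. So by Step 4 we obtain $\gtrsim M$ distinct pairs. Again by \eqref{eq:mult}, the square of the ratio of the two entries generates $\mathfrak d(I)\mathfrak d(\tilde I)^{-1}$. Different elements of $\Omega\Omega^{-1}$ therefore give different pairs. Hence $|\Omega\Omega^{-1}|\,M\lesssim|\mathcal S|^2\lesssim M^2$.
\end{proof}

\section{Infinite Families}
\label{sec:family}

We use the following test to identify the indecomposables in our examples.

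\begin{lemma}
\label{lem:test}
Let $\O_K=\Z[\theta]$ with $\theta>\theta'$. Let $k\geq2$, and define $p_j$ and $q_j$ by \eqref{eq:pq} from any $k-1$ integers $\geq2$. If $q_k\theta-p_k$ is a totally positive unit, then $\beta_j=q_j\theta-p_j$ for $0\leq j\leq k$, and $M_D$ divides $k$.
\end{lemma}

\begin{proof}
Put $\gamma_j=q_j\theta-p_j$. By \eqref{eq:pq2}, we have $\theta'>p_k/q_k\geq p_j/q_j$ for $1\leq j\leq k$. So every $\gamma_j'$ is positive, and
\[
\gamma_{k-1}'>1/q_k>1/\gamma_k=\gamma_k'.
\]
The recurrence shows that the sequence $\gamma_j'$ is convex, so it is strictly decreasing. Now suppose that $\gamma_j=\beta_j$ with $j<k$, as holds for $j=0$. Since $\gamma_{j+1}\gamma_j'-\gamma_j\gamma_{j+1}'=\sqrt\Delta$, we have $\gamma_{j+1}=\beta_{j+1}+c\beta_j$ with $c\in\Z$. The inequalities $0<\gamma_{j+1}'<\beta_j'$ force $c=0$. Lastly, $\beta_k$ is a power of $\eps$, so $M_D$ divides $k$.
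\end{proof}

We also use a simple sieve. Suppose that, for each odd prime $\pi\leq Z$, we remove at most two residue classes modulo $\pi^2$ from $n$ consecutive terms of an arithmetic progression with difference $2$ or $4$. Since $\sum_{\pi\geq3}2/\pi^2<1/2$, the number of terms that remain is at least
\begin{equation}
\label{eq:sieve}
n/2-2Z.
\end{equation}

\subsection{The lower bounds in Theorem~\ref{thm:count}}

By \eqref{eq:sieve}, there are $\gg X^{1/2}$ even $t\leq X^{1/2}$ for which $t-1$ and $t+1$ are squarefree. For $D=t^2-1$, Kim \cite{Kim} showed that $R(K)\leq8$.

Next let $D=a(at^2-1)$, where $a\equiv2\bmod4$, $t\leq X^{1/8}$ and $a\leq X^{1/2}/t$. The two factors are coprime and at most $X^{5/8}$. For each $t$, \eqref{eq:sieve} with $Z=X^{5/16}$ shows that $D$ is squarefree for $\gg X^{1/2}/t$ values of $a$. For these values $D\equiv2\bmod4$, so $\O_K=\Z[\theta]$ with $\theta=at+\sqrt D$. As $N(\theta)=a$, the element $2t\theta-1=\theta^2/a$ is a totally positive unit. Lemma~\ref{lem:test} gives $\beta_1=\theta$ and $M_D\leq2$, so $R(K)\leq16$ by Theorem~\ref{thm:bk}. The field determines $\beta_1$, and hence $a$ and $t$. Summing over $t$ gives $\gg X^{1/2}\log X$ fields.

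\subsection{Proof of Theorem~\ref{thm:family}}

We prescribe the period, as in Friesen's work \cite{Fr}. Let $k$ be large with $k\not\equiv1\bmod3$, and take
\[
(b_1,\ldots,b_{k-1})=(2,3,3,\ldots,3,2).
\]
In terms of the Fibonacci numbers, \eqref{eq:pq} gives $(p_j,q_j)=(F_{2j-2},F_{2j-1})$ for $1\leq j<k$, and $(p_k,q_k)=(F_{2k-3},F_{2k-2})$. Put $p=p_k$, $q=q_k$ and $c=q-p$. Then $q$ is odd, and $p^2-qc=1$ by Cassini's identity.

For an integer $t$ with $q^3<t\leq2q^3$, let $\theta$ be the larger root of $x^2-bx+a$, where
\[
b=pc+qt\qquad\text{and}\qquad a=c^2+pt.
\]
Direct computation gives $q^2a-pqb+p^2=1$ and
\[
\Delta(t):=b^2-4a=q^2t^2+2p(qc-2)t+c^2(p^2-4).
\]

As a polynomial in $t$, this has discriminant $16$. It is therefore a product of two linear polynomials over $\Z$ with resultant $\pm4$, and their values on our range are $O(q^5)$. An odd prime $\pi$ cannot divide both values, nor both coefficients of one factor. Hence $\pi^2\mid\Delta(t)$ for at most two classes of $t$ modulo $\pi^2$, and only if $\pi\ll q^{5/2}$. By \eqref{eq:sieve}, we can choose $t$ with $b$ odd and $\Delta(t)$ squarefree.

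Then $K=\Q(\theta)$ has discriminant $\Delta=\Delta(t)$ and $\O_K=\Z[\theta]$. The element $q\theta-p$ has norm $1$ and positive trace, so Lemma~\ref{lem:test} applies. The sequence $(b_j)$ has period $M_D$, and $b_0=\theta+\theta'=b>3$. Thus $M_D=k$ and $\eps=\beta_k$. As $\Delta\ll q^8$, we have $M_D\gg\log\Delta$.

We now construct the universal form. Let
\[
f(x,y)=\theta x^2+2(\theta-1)xy+(2\theta-1)y^2.
\]
Its determinant is $\theta^2+\theta-1$. This is totally positive, since $\theta>\theta'>p/q$ and $p^2+pq-q^2=1$. So $f$ is classical and totally positive definite.

Let $\varphi=(1+\sqrt5)/2$, and let $\psi:\Z[\varphi]\to\O_K$ be the additive map with $\psi(1)=\theta$ and $\psi(\varphi)=\theta-1$. Then $f(x,y)=\psi\left((x+y\varphi)^2\right)$ for $x,y\in\Z$. Maa{\ss} \cite{Ma} proved that every totally positive $\alpha\in\Z[\varphi]$ is a sum of three squares in $\Z[\varphi]$. Hence $f\perp f\perp f$ represents $\psi(\alpha)$ for all such $\alpha$.

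We have $\psi(1)=\beta_1$, $\psi(\varphi^2)=\beta_2$ and $\varphi^{2j-2}+\varphi^{2j+2}=3\varphi^{2j}$. It follows that $\psi(\varphi^{2j-2})=\beta_j$ for $1\leq j<k$. By Lemma~\ref{lem:chain}(c), every element of $\O_K^+$ is therefore a power of $\eps^2$ times
\[
x+\psi(\alpha)+y\eps\qquad\text{or}\qquad x\eps+\eps\psi(\alpha)+y\eps^2,
\]
where $x,y\geq0$ are integers and $\alpha\in\Z[\varphi]$ is totally positive or zero. Put
\[
Q_0=\langle1,1,1,1\rangle\perp f\perp f\perp f.
\]
By Lagrange's four-square theorem, $Q_0\perp\eps Q_0$ represents all these elements. It has $20$ variables.

It remains to consider diagonal forms. Such a form can represent an indecomposable only by a single term. So it suffices to show that $\beta_i\beta_j$ is not a square for $1\leq i<j\leq k$. Suppose that $\beta_i\beta_j=(x\theta+y)^2$ with $x,y\in\Z$. Then $|x\theta+y|\leq q\theta$ and $|x\theta'+y|<1$, so $x,y\ll q$. The polynomial
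\[
(q_iz-p_i)(q_jz-p_j)-(xz+y)^2\in\Z[z]
\]
has coefficients $O(q^2)$ and the root $\theta\gg q^4$, so it is zero for large $k$. This forces $p_i/q_i=p_j/q_j$, contrary to \eqref{eq:pq2}. \qed

\section{Theorems~\ref{thm:count} and~\ref{thm:converse}}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:count}}

Only the upper bound remains. As $\Delta\leq4D$, it is enough to count the fields with $\Delta\leq X$ which have a lattice as in Section~\ref{sec:gij}. For such a field, choose $k\geq1$ with
\[
q_k\leq\sqrt X<q_{k+1},
\]
and put $p=p_k$ and $q=q_k$. We have $\beta_k=q\sqrt\Delta+\beta_k'\leq2q\sqrt\Delta\leq2X$, so $k\leq U\log(2X)$ by Lemma~\ref{lem:growth}. By \eqref{eq:pq2}, the letters of $w=(b_1,\ldots,b_{k-1})$ are at most $\sqrt X+1$, and $1/q\leq\wt(w)$. Hence $w$ is the word of a segment, with $I=[0,k]$ and $n=\lceil U\log(2X)\rceil+1$.

We now count the fields that give the same word $w$. The word determines the coprime integers $p$ and $q$. Since $\beta_{k+1}>q_{k+1}\sqrt\Delta>\Delta$, Lemma~\ref{lem:growth} gives
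\[
N_k=\beta_k\beta_k'\leq2q\sqrt\Delta\cdot\frac{U\sqrt\Delta}{\beta_{k+1}}\leq2Uq.
\]
Let $a$ and $b$ be the norm and trace of $\beta_1$. They determine $K$, and $0<b\leq\sqrt X+2$. From $\beta_k=q\beta_1-p$ we get
\[
N_k=q^2a-pqb+p^2.
\]
Modulo $q$, this equation leaves at most $2U$ values of $N_k$. Modulo $q^2$, it then determines $b$ modulo $q$, which leaves at most $4\sqrt X/q$ values of $b$. Finally, it determines $a$.

So each word $w$ comes from at most $8U\sqrt X\,\wt(w)$ fields. The theorem follows from Proposition~\ref{prop:weight}. \qed

\subsection{Proof of Theorem~\ref{thm:converse}}

We use the notation of Section~\ref{sec:det}. By Theorem~\ref{thm:bk}, we always have $\log M\ll\lambda$. So we may assume that $\Delta$ is large and $r\leq\lambda^{1/3}$.

Take $\Omega$ from Proposition~\ref{prop:ideals}, and replace each ideal by the vector of exponents in its prime factorization. Quotients of ideals become differences of vectors. Every exponent is at most $\Lambda/\log2$, so Lemma~\ref{lem:sumset} applies with $n=\lceil2\Lambda\rceil+10=\lambda^{O(1)}$. It gives
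\[
M^{1+1/(5\log n)}\lesssim|\Omega|^{1+1/(5\log n)}\leq\left|\Omega\Omega^{-1}\right|\lesssim M.
\]
Therefore $\log M\ll\Theta\log n\ll r^{3/2}\lambda^{1/2}(\log\lambda)^{3/2}$. \qed

\subsection{Proof of Corollary~\ref{cor:class}}

Take $m=1$ and $r=R(K)$. Theorem~\ref{thm:bk} gives $\log U\ll\log\Delta$, so $\log\eps\ll M\log\Delta$ by Lemma~\ref{lem:growth}. The regulator of $K$ is at most $\log\eps$. The class number formula and Siegel's bound $L(1,\chi_\Delta)\gg_\eta\Delta^{-\eta/3}$ now give
\[
h_KM\log\Delta\gg\sqrt\Delta\,L(1,\chi_\Delta)\gg_\eta\Delta^{1/2-\eta/3}.
\]
If $h_K\leq\Delta^{1/2-\eta}$, it follows that $M\geq\Delta^{\eta/2}$ once $\Delta$ is large. Theorem~\ref{thm:converse} then gives the stated bound for $r$. \qed

\end{document}
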